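\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rq}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Rg}{\mathcal{R}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\EA}{\widetilde{\mathcal{E}}}

\title{A short proof of the small data theorem\\ for the Vlasov-Maxwell system in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
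We give a short proof of Bigorgne's global existence and decay theorem for the Vlasov-Maxwell system in dimension $n\geq4$, under the original weighted $L^1$ and $L^2$ assumptions and without compact support. In the Lorenz gauge, the force term is a bilinear form, with constant coefficients, in the commuted potential and the commuted particle density. Together with a weighted $L^2$ norm for the density, this reduces the proof to one Gr\"onwall inequality and the conformal energy estimate for scalar waves.

The same argument treats massless particles. One estimate in the original statements, an extra decay of the null component $\alpha$, is false. We give a counterexample and prove a corrected form.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider $K$ species of particles in $\R^n$, $n\geq4$, with masses $m_k$, charges $e_k$ and densities $f_k(t,x,v)$, coupled to an electromagnetic $2$-form $F(t,x)$. With $v^0=\sqrt{m_k^2+|v|^2}$ and $F(v,\nabla_vg)=v^\mu F_{\mu j}\partial_{v^j}g$, the Vlasov-Maxwell system reads\footnote{Greek indices run from $0$ to $n$ and Latin ones from $1$ to $n$. Repeated indices are summed. The metric is $\mathrm{diag}(-1,1,\dots,1)$, $x^0=t$ and $\Box=\partial^\mu\partial_\mu$.}
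\begin{equation}\label{VM}
v^\mu\partial_\mu f_k+e_kF(v,\nabla_vf_k)=0,\qquad
\partial^\mu F_{\mu\nu}=J_\nu:=\sum_{k=1}^Ke_k\int_{\R^n}\frac{v_\nu}{v^0}f_k\,dv,\qquad dF=0.
\end{equation}
A potential in the Lorenz gauge is a $1$-form $A$ such that $dA=F$ and $\partial^\mu A_\mu=0$. It solves $\Box A_\nu=J_\nu$.

\subsection{Previous work on small data solutions}

In dimension $3$, Glassey and Strauss \cite{GS} proved global existence for small compactly supported data, and Schaeffer \cite{Sc} allowed unbounded velocities. The remaining support condition was removed by Bigorgne \cite{B3d} and Wang \cite{Wang}. Shorter arguments, which allow large fields, are due to Wei and Yang \cite{WY} and Bigorgne \cite{Bscat}. These two rest on the three-dimensional Glassey-Strauss representation of the field and on stronger decay of the data.

The case $n\geq4$ was treated by Bigorgne \cite{B}, using the vector field methods of Klainerman \cite{Kl}, Christodoulou and Klainerman \cite{CK}, and Fajman, Joudioux and Smulevici \cite{FJS}. We know of no other proof in these dimensions. Our purpose is to simplify it. We keep the vector fields and the norms of \cite{B}, as well as its idea of estimating a Lorenz gauge potential, but we use none of its lemmas. References to \cite{B} are to the arXiv version.

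\subsection{Results}

The norms below are those of \cite{B} and are recalled in Section \ref{secnorms}. The energy $\EA_N[A]$ measures $N+1$ vector field derivatives of $A$ in $L^2$. The energy $\mathbb E^q_{N,1}[f]$ measures $N$ derivatives $\hZ^\beta f$ in $L^1$, with the weight $(v^0)^q(1+|x-tv/v^0|)$. Here is a short form of Theorem \ref{massive}.

\begin{Th}\label{intro}
Let $n\geq4$, $N\geq2n$, and let all the masses be positive. Let $(f,F)$ be a solution of \eqref{VM} and $A$ a potential in the Lorenz gauge. If
$$\EA_N[A](0)+\sum_k\mathbb E^2_{N+n,1}[f_k](0)\leq\epsilon$$
with $\epsilon$ small enough, then the solution is global and $\mathbb E^2_{N,1}[f_k]\lesssim\epsilon$. The energies of $A$ and $F$ are $O(\epsilon\log^2(3+t))$ if $n=4$ and $O(\epsilon)$ if $n\geq5$. For $|\beta|\leq N-n$, the null components of $\Lie_{Z^\beta}F$ decay at the rates listed in Theorem \ref{massive}, and
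$$\int_{\R^n}|\hZ^\beta f_k|(t,x,v)\,dv\lesssim\frac{\epsilon}{(1+t+|x|)^n}.$$
\end{Th}

Theorem \ref{massless} is the corresponding result for massless particles whose initial velocities stay away from $0$.

\begin{Rq}
With the one exception described in Remark \ref{rqalpha}, Theorems \ref{massive} and \ref{massless} contain all the assertions of the main results of \cite{B} (Theorems 1.1 and 1.5 there, detailed as Theorems 6.1 and 7.1). They also improve on them.
\begin{itemize}
\item We need $N\geq2n$, instead of $N\geq\frac52n+1$ (massive) or $N\geq6n+2$ (massless), and no separate assumption on the energy of $F$.
\item The norms of the Vlasov fields do not grow.
\item For $n=4$, the field energies grow at most like $\log^2t$, instead of $\log^3t$ (massive) or $t^{1+\eta}$ (massless).
\end{itemize}
\end{Rq}

\begin{Rq}\label{rqalpha}
Theorem 6.1 of \cite{B}, and Theorem 7.1 there for $n\geq5$, assert that the null component $\alpha$ decays like $(1+t+|x|)^{-\frac{n+2}2}$, up to logarithms. We do not prove this, because it is false already when $f=0$. Along the light cone, the rate $t^{-\frac{n+1}2}$ that we obtain is sharp, in agreement with the asymptotic expansions of Ortaggio \cite{Ort}. The faster rate holds for $\alpha_B-\frac{n-3}{2r}A_B$. Both facts are proved in Section \ref{secalpha}.
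\end{Rq}

\subsection{The main difficulties and ingredients of the proof}

\subsubsection{High velocities and the null structure}

Writing $\partial_vf$ in terms of commutation vector fields costs a factor $t+|x|$, whereas $F$ only decays like $t^{-\frac{n-1}2}$ near the light cone. In \cite{B} this is overcome by expanding $F$, $v$ and $\nabla_vf$ in a null frame and estimating each product separately, with the help of fluxes through cones and of several energy inequalities for the Maxwell equations. We use instead the identity
\begin{equation}\label{keyintro}
F(v,\nabla_vg)=\partial_\mu A_\nu\,\hO^{\mu\nu}g-\big(SA^\nu-\Omega^{\mu\nu}A_\mu\big)\partial_\nu g,
\end{equation}
where $S$ is the scaling, $\Omega^{\mu\nu}$ are the Lorentz generators and $\hO^{\mu\nu}$ their complete lifts. No weight in $t$, $x$ or $v$ appears. The derivatives of $A$ in \eqref{keyintro} decay essentially like $t^{-\frac{n-1}2}$, which is integrable for $n\geq4$. Gr\"onwall's inequality therefore propagates all the weighted norms of $f$, and no energy estimate for $F$ is needed.

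The bracket in \eqref{keyintro} is $x^\mu{F_\mu}^\nu$. The good behaviour of this contraction is familiar from the null decomposition of \cite{CK}, and related cancellations in $\nabla_vf$ appear in \cite[Section 4.2]{B}. We have not found \eqref{keyintro} itself in the literature.

\subsubsection{Velocity averages at top order}

The wave equation requires an $L^2_x$ bound on $\int|\hZ^\beta f|dv$ up to $|\beta|=N$. In \cite{FJS,B}, and recently in \cite{Lee}, it is obtained by splitting the top order derivatives into the solutions of auxiliary transport systems. We propagate a weighted $L^2_{x,v}$ norm instead, and apply the Cauchy-Schwarz inequality in $v$. Weighted $L^2$ norms were used for this system in \cite{Wang}, and the change of variables that produces the decay goes back to \cite{BD}. The point here is that the $L^1$ assumption of \cite{B} already controls such a norm (Lemma \ref{data}).

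\subsubsection{Decay near the light cone}

The hyperboloidal argument of \cite[Section 5]{B} is replaced by the elementary inequality \eqref{gain}. We take it from Bigorgne's later work, see \cite[Section 2]{Bscat} and \cite[Section 1.1]{Bwave}.

\subsection{Structure of the paper}

Section \ref{secprelim} fixes the notation. Section \ref{sectech} proves \eqref{keyintro} and two Sobolev inequalities, and Section \ref{secenergy} the two energy estimates. The proof of Theorem \ref{intro} is completed in Section \ref{secmassive}. Section \ref{secmassless} deals with massless particles and Section \ref{secalpha} with the component $\alpha$. We quote without proof only the classical Klainerman-Sobolev and Hardy inequalities and, as in \cite{B}, the local theory.

\section{Notations and preliminaries}\label{secprelim}

\subsection{Basic notations and vector fields}

Let $r=|x|$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $\tau_\pm=\langle t\pm r\rangle$ and $\hv=v/v^0$. The null frame consists of $L=\partial_t+\partial_r$, $\Lb=\partial_t-\partial_r$ and a local orthonormal frame $(e_B)$ of the spheres, whose Cartesian components depend only on $x/r$. The null components of a $2$-form $G$ are
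$$\alpha_B=G(e_B,L),\qquad\ab_B=G(e_B,\Lb),\qquad\rho=\tfrac12G(L,\Lb),\qquad\sigma_{BD}=G(e_B,e_D).$$
We set $\Rg=\{t\geq1,\ t/2\leq r\leq2t\}$. In $\Rg$ we have $r\sim t\sim\tau_+$, while $\tau_-\sim\tau_+$ on its boundary and outside it. Implicit constants may depend on $n$, $N$, the masses and the charges.

The set $\mathbb K$ consists of the vector fields
$$\partial_\mu,\qquad S=x^\mu\partial_\mu,\qquad\Omega^{\mu\nu}=x^\mu\partial^\nu-x^\nu\partial^\mu,$$
so that $\Omega^{0i}=t\partial_i+x^i\partial_t$. To $Z\in\mathbb K$ we associate a vector field $\hZ$ in the variables $(t,x,v)$. It equals $Z$ for the translations and the scaling, and
$$\hO^{0i}=-\hO^{i0}=\Omega^{0i}+v^0\partial_{v^i},\qquad\hO^{ij}=\Omega^{ij}+v^i\partial_{v^j}-v^j\partial_{v^i}.$$
We write $Z^\beta$, $\hZ^\beta$ and $\Lie_{Z^\beta}$ for products of $|\beta|$ vector fields or Lie derivatives.

Recall that $\tau_-\partial_\mu$, $\tau_+L$ and $\tau_+e_B$ are combinations of elements of $\mathbb K$ with bounded coefficients, and conversely. Thus
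\begin{equation}\label{Zequiv}
\sum_{Z\in\mathbb K}|Z\phi|\sim\tau_-|\partial\phi|+\tau_+|L\phi|+\tau_+\sum_B|e_B\phi|.
\end{equation}
Recall also the Klainerman-Sobolev inequality \cite{Kl}, \cite[Chapter II]{Sogge}:
\begin{equation}\label{KSclassic}
|\phi(t,x)|\lesssim\tau_+^{-\frac{n-1}2}\tau_-^{-\frac12}\sum_{|\beta|\leq\lfloor n/2\rfloor+1}\|Z^\beta\phi(t)\|_{L^2}.
\end{equation}

When we work with one species we drop the index $k$ and write $T=v^\mu\partial_\mu$ and $T_Fg=Tg+eF(v,\nabla_vg)$.

\subsection{Weights preserved by the flow}

\begin{Def}
A function $w(t,x,v)>0$ is an \emph{admissible weight} if $Tw=0$ and $|\hZ w|\lesssim w$ for all $Z\in\mathbb K$.
\end{Def}

Products and real powers of admissible weights are admissible, and so is $v^0$. The same holds for
$$\z=\langle x-t\hv\rangle.$$
Indeed, $y=x-t\hv$ satisfies $Ty=0$, $|\partial_\mu y|\leq1$, $Sy=y$, $|\hO^{ij}y|\leq|y|$ and $\hO^{0i}y=-y^i\hv$.

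If $m>0$, then $m^2t/(2(v^0)^2)\leq t(1-|\hv|)\leq|x-t\hv|+|t-r|$. Since $\tau_+\lesssim t+\tau_-$, we get
\begin{equation}\label{gain}
\tau_+\lesssim(v^0)^2\,\z\,\tau_-\qquad(m>0).
\end{equation}

\subsection{Norms}\label{secnorms}

With $C_u(t)=\{(s,y):0\leq s\leq t,\ s-|y|=u\}$ and $2v^{\Lb}=v^0-v\cdot x/r$, let
\begin{align*}
\EA_N[A]&=\sum_\mu\sum_{|\beta|\leq1,\ |\gamma|\leq N}\big\|Z^\beta\big((\Lie_{Z^\gamma}A)_\mu\big)\big\|^2_{L^2},\\
\mathcal E_N[F]&=\sum_{|\gamma|\leq N}\int_{\R^n}\Big(\tau_+^2|\alpha|^2+\tau_-^2|\ab|^2+(\tau_+^2+\tau_-^2)(|\rho|^2+|\sigma|^2)\Big)(\Lie_{Z^\gamma}F)\,dx,\\
\mathbb E^q_{N,1}[f]&=\sum_{|\beta|\leq N}\Big(\big\|(v^0)^q\z\,\hZ^\beta f\big\|_{L^1_{x,v}}+\sup_{u\in\R}\int_{C_u(t)}\int_{\R^n}\frac{v^{\Lb}}{v^0}(v^0)^q\z\,|\hZ^\beta f|\,dv\,dC_u\Big).
\end{align*}
In \cite{B}, the last norm is written with the weights $1$, $\hv^i$, $x^i-t\hv^i$, $x^i\hv^j-x^j\hv^i$ and, if $m=0$, $x\cdot\hv-t$. The sum of their absolute values is comparable to $\z$, so the two definitions are equivalent. In particular $\mathbb E^q_{N,1}$ dominates the norm $\mathbb E^q_N$ of \cite{B}, in which $\z$ is absent.

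In the proofs we work with
$$a_j=\sum_\mu\sum_{|\gamma|\leq j+1}|Z^\gamma(A_\mu)|,\qquad\|f\|_{w,p}(t)=\sum_{|\beta|\leq N}\|w\,\hZ^\beta f(t)\|_{L^p_{x,v}}.$$
The derivatives $\partial_\mu Z^\nu$ are constant, so $\EA_N[A]\sim\|a_N\|^2_{L^2}$. By \eqref{KSclassic}, since $n\geq4$,
\begin{equation}\label{decaya}
a_{N-n+1}(t,x)\lesssim\tau_+^{-\frac{n-1}2}\tau_-^{-\frac12}\|a_N(t)\|_{L^2}.
\end{equation}

As in \cite{B}, the data are sufficiently regular, time derivatives at $t=0$ are those of the solution, and we take the standard local theory for granted. There is a unique maximal classical solution, defined on $[0,T^*[$. Those norms of order at most $N$ which are finite initially remain finite and continuous, and the integrations by parts below are legitimate. Finally, $T^*=+\infty$ if these norms are bounded on bounded time intervals and, in the massless case, the velocity supports stay away from $0$.\footnote{By \eqref{decaya}, Lemma \ref{KS} and $v^0\partial_{v^i}=\hO^{0i}-\Omega^{0i}$, the norms that we bound control $n>\frac n2+1$ ordinary derivatives of $F$ and $f$ in ($v$-weighted) $L^2$, uniformly locally in $x$. This is the setting of the usual energy method.}

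\subsection{Commutation properties}

\begin{Lem}\label{comm}
Let $(f,F)$ solve \eqref{VM} and let $A$ be a potential in the Lorenz gauge.
\begin{enumerate}
\item $\Lie_{Z^\gamma}A$ is a potential of $\Lie_{Z^\gamma}F$ in the Lorenz gauge.
\item $T_F(\hZ^\beta f)$ is a linear combination, with constant coefficients, of the terms $(\Lie_{Z^\gamma}F)(v,\nabla_v\hZ^\delta f)$ with $|\gamma|+|\delta|\leq|\beta|$ and $|\delta|<|\beta|$.
\item $|\Box Z^\beta A_\mu|\lesssim\sum_k\sum_{|\gamma|\leq|\beta|}\int|\hZ^\gamma f_k|\,dv$.
\end{enumerate}
\end{Lem}

\begin{proof}
Lie derivatives commute with $d$. For a $1$-form $\A$, we have
$$\partial^\mu(\Lie_Z\A)_\mu=Z(\partial^\mu\A_\mu)+(\partial^\mu Z^\lambda+\partial^\lambda Z^\mu)\partial_\lambda\A_\mu,$$
and $\partial^\mu Z^\lambda+\partial^\lambda Z^\mu$ is a multiple of the metric. This gives 1.

For a $2$-form $G$, let $V_G=G(v,\nabla_v\,\cdot)$ and let $Z\neq S$. The vector fields $T$, $V_G$ and $\hZ$ are the restrictions to the mass shell of
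$$v^\mu\partial_\mu,\qquad v^\mu{G_\mu}^\nu\partial_{v^\nu},\qquad Z+v^\lambda\partial_\lambda Z^\mu\partial_{v^\mu},$$
which are tangent to it. In this form one reads off $[\hZ,T]=0$ and $[\hZ,V_G]=V_{\Lie_ZG}$, because $Z$ is Killing. For the scaling, $[S,T]=-T$ and $[S,V_G]=V_{\Lie_SG-2G}$. Hence $[\hZ,T_F]=eV_{\Lie_ZF}$ and $[S,T_F]=-T_F+eV_{\Lie_SF-F}$, and 2 follows by induction.

Finally, $\hZ-Z$ preserves the measure $dv/v^0$, so $Z\int h\,\frac{dv}{v^0}=\int\hZ h\,\frac{dv}{v^0}$. Also, $\hZ v^\mu$ is linear in $(v^\nu)$. Thus $Z^\beta J_\mu$ is a combination of the terms $\int\frac{v^\nu}{v^0}\hZ^\gamma f_k\,dv$ with $|\gamma|\leq|\beta|$. Since $[\Box,Z]$ is a multiple of $\Box$, we obtain 3.
\end{proof}

\section{Some technical results}\label{sectech}

\subsection{Two consequences of the Lorenz gauge}

\begin{Lem}\label{key}
For all $\gamma$, the $2$-form $G=\Lie_{Z^\gamma}F$ satisfies
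\begin{align}
|G(v,\nabla_vg)|&\lesssim a_{|\gamma|}\sum_{Z\in\mathbb K}|\hZ g|,\label{force}\\
\tau_+(|\alpha|+|\rho|+|\sigma|)(G)+\tau_-|\ab|(G)&\lesssim a_{|\gamma|}.\label{null}
\end{align}
In particular, $\mathcal E_N[F]\lesssim\EA_N[A]$.
\end{Lem}

\begin{proof}
Let $\A=\Lie_{Z^\gamma}A$, so that $G=d\A$, $\partial^\mu\A_\mu=0$ and $|Z\A_\mu|\lesssim a_{|\gamma|}$. By antisymmetry,
$$G(v,\nabla_vg)=G_{0j}\,v^0\partial_{v^j}g+\sum_{i<j}G_{ij}(v^i\partial_{v^j}-v^j\partial_{v^i})g=\tfrac12G_{\mu\nu}(\hO^{\mu\nu}-\Omega^{\mu\nu})g.$$
The right-hand side equals $\partial_\mu\A_\nu\,\hO^{\mu\nu}g-x^\mu{G_\mu}^\nu\partial_\nu g$. The gauge condition gives $\Omega^{\mu\nu}\A_\mu=x^\mu\partial^\nu\A_\mu$, so
$$x^\mu{G_\mu}^\nu=x^\mu\partial_\mu\A^\nu-x^\mu\partial^\nu\A_\mu=S\A^\nu-\Omega^{\mu\nu}\A_\mu.$$
This proves \eqref{keyintro} for $(\A,G)$, and hence \eqref{force}.

For \eqref{null}, we use \eqref{Zequiv} and $G(X,Y)=Y^\mu X(\A_\mu)-X^\mu Y(\A_\mu)$. The bound on $\ab$ is immediate, and $\alpha$ and $\sigma$ involve only the derivatives $L$ and $e_B$. The only other term in $\rho$ is $L^\mu\Lb(\A_\mu)$. The gauge condition, written in the null frame, expresses it through $L$ and $e_B$ as well:
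\begin{equation}\label{gaugenull}
L^\mu\Lb(\A_\mu)=-\Lb^\mu L(\A_\mu)+2\sum_Be_B^\mu\,e_B(\A_\mu).\qedhere
\end{equation}
\end{proof}

\subsection{Sobolev inequalities for velocity averages}

The first inequality is a variant of the Klainerman-Sobolev inequality of \cite{FJS}.

\begin{Lem}\label{KS}
For an admissible weight $w$ and $p\in\{1,2\}$,
$$\int_{\R^n}|wg|^p(t,x,v)\,dv\lesssim\frac1{\tau_+^{n-1}\tau_-}\sum_{|\beta|\leq n}\|w\hZ^\beta g(t)\|^p_{L^p_{x,v}}.$$
\end{Lem}

\begin{proof}
Fix $t$. Let $h_j=\sum_{|\beta|\leq j}|w\hZ^\beta g|^p$ and $I_j=\int h_j\,dv$. Call a path $\gamma:[0,1]\to\{t\}\times\R^n$ \emph{short} if $\gamma'=\sum_Zc_Z(s)Z$ with $|c_Z|\lesssim1$. We lift such a path by solving $(\gamma,V)'=\sum_Zc_Z\hZ$ with $V(0)=v$. The $v$-components of $\hZ$ have bounded derivatives, so $v\mapsto V(s)$ has Jacobian $\sim1$. Along the lift, $|\frac d{ds}h_j|\lesssim h_{j+1}$. Applying $|h(0)|\leq\int_0^1(|h|+|h'|)ds$ and integrating in $v$, we obtain
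\begin{equation}\label{path}
I_j(\gamma(0))\lesssim\int_0^1I_{j+1}(\gamma(s))\,ds.
\end{equation}

We now choose an injective map $\Phi:[0,1]^n\to\R^n$ with $\Phi(0)=x$, with short coordinate lines, and with Jacobian $\sim(\tau_+^{n-1}\tau_-)(t,x)$. If $(t,x)\notin\Rg$, take $\Phi(y)=x+\frac{\tau_-(t,x)}{2\sqrt n}y$. If $(t,x)\in\Rg$, take
$$\Phi(y)=\big(r+\tfrac12\tau_-(t,x)y_n\big)\,\theta(y_1,\dots,y_{n-1}),$$
where $\theta$ is a fixed chart of $\Sp^{n-1}$, rotated so that $\theta(0)=x/r$. In both cases $\tau_-$ varies by a bounded factor on the image, so the coordinate lines are short by the property stated before \eqref{Zequiv}. Using \eqref{path} once in each variable gives $I_0(x)\lesssim\int_{[0,1]^n}I_n\circ\Phi\,dy$. A change of variables concludes the proof.
\end{proof}

The second inequality turns the $L^1$ assumption on the data into an $L^2$ bound.

\begin{Lem}\label{data}
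Let $\omega(v)$ be an admissible weight depending only on $v$. At $t=0$,
$$\big\|\omega\,(v^0)^{\frac n2}\langle x\rangle^{\frac{n+1}2}g\big\|_{L^2_{x,v}}\lesssim M:=\sum_{|\beta|\leq n}\big\|\omega\,\langle x\rangle\,\hZ^\beta g\big\|_{L^1_{x,v}}.$$
\end{Lem}

\begin{proof}
Fix $x$ and an orthonormal basis $(b_i)$ of $\R^n$ with $x=|x|b_n$. Let $D_i=v^0\,b_i\cdot\nabla_v$ and $Y_i=b_i^j\hO^{0j}$. On the fibre $\{0\}\times\{x\}\times\R^n_v$,
$$D_i=Y_i\quad(i<n),\qquad D_n=Y_n-|x|\partial_t.$$
These vector fields are tangent to the fibre, so the identities can be iterated. A product of \emph{distinct} $D_i$ contains $D_n$ at most once. Applied to $g$, it is therefore bounded by $C\langle x\rangle\sum_{|\beta|\leq n}|\hZ^\beta g|$.

Given $v$, consider the cube with vertex $v$ and edges $\ell b_i$, where $\ell=v^0/(2\sqrt n)$. On this cube $v^0$ and $\omega$ vary by bounded factors. We apply
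$$|h(v)|\lesssim\ell^{-1}\int_0^\ell(|h|+|D_ih|)(v+sb_i)\,ds$$
once in each direction. Only products of distinct $D_i$ appear, and we get
$$\sup_v\ \omega\,(v^0)^n|g|(0,x,v)\lesssim\sum_{|\beta|\leq n}\int\omega\,\langle x\rangle\,|\hZ^\beta g|(0,x,v)\,dv.$$
On the other hand, Lemma \ref{KS} with $t=0$, $p=1$ and $w=\omega\z$ gives
$$\langle x\rangle^{n+1}\int\omega\,|g|(0,x,v)\,dv\lesssim M.$$
We multiply the last two inequalities and integrate in $x$.
\end{proof}

\section{Energy estimates}\label{secenergy}

\subsection{Energy estimates for the transport equation}

\begin{Pro}\label{vlasov}
Let $N\geq2n$ and $T_Ff=0$ on $[0,T_0]$. Assume that $v^0\geq c>0$ on the support of $f$ and that
$$\Lambda:=\int_0^{T_0}\lambda(s)\,ds\leq1,\qquad\text{where}\quad\lambda(s)=(1+s)^{-\frac{n-1}2}\|a_N(s)\|_{L^2}.$$
Then, for every admissible weight $w$, $p\in\{1,2\}$ and $t\leq T_0$,
$$\|f\|_{w,p}(t)\lesssim\|f\|_{w,p}(0),\qquad\sum_{|\beta|\leq N}\sup_u\int_{C_u(t)}\int\frac{v^{\Lb}}{v^0}\,w\,|\hZ^\beta f|\,dv\,dC_u\lesssim\|f\|_{w,1}(0).$$
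The constants depend on $c$, and on $w$ only through the constant in $|\hZ w|\lesssim w$.
\end{Pro}

\begin{proof}
Let $U_j=w\sum_{|\delta|\leq j}|\hZ^\delta f|$ and $|\beta|\leq N$. By \eqref{force}, $|T_Fw|\lesssim a_0w$. By \eqref{force} again, each term of Lemma \ref{comm}.2, multiplied by $w$, is bounded by $Ca_{|\gamma|}U_{|\delta|+1}$. If $|\gamma|>N-n$, then $|\delta|+1\leq n$. Hence
$$|T_F(w\hZ^\beta f)|\lesssim a_{N-n}U_N+a_NU_n.$$
By \eqref{decaya}, the first term has $L^p_{x,v}$ norm $\lesssim\lambda\|f\|_{w,p}$. For the second one, let $\varphi(x)=\|U_n(t,x,\cdot)\|_{L^p_v}$. Since $2n\leq N$, Lemma \ref{KS} gives $\|\varphi\|_{L^\infty}\lesssim(1+t)^{-\frac{n-1}p}\|f\|_{w,p}$. We then use
\begin{align*}
\|a_N\varphi\|_{L^2}&\leq\|a_N\|_{L^2}\|\varphi\|_{L^\infty}&&\text{if }p=2,\\
\|a_N\varphi\|_{L^1}&\leq\|a_N\|_{L^2}\|\varphi\|^{1/2}_{L^\infty}\|\varphi\|^{1/2}_{L^1}&&\text{if }p=1.
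\end{align*}
In both cases, as $v^0\geq c$,
\begin{equation}\label{source}
\big\|(v^0)^{-1}T_F(w\hZ^\beta f)\big\|_{L^p_{x,v}}\lesssim\lambda\,\|f\|_{w,p}.
\end{equation}

The flow of $(v^0)^{-1}T_F$ preserves $dx\,dv$, because $F_{ij}\partial_{v^j}\hv^i=0$. Therefore
$$\|f\|_{w,p}(t)\leq\|f\|_{w,p}(0)+C\int_0^t\lambda(s)\|f\|_{w,p}(s)\,ds,$$
and Gr\"onwall's inequality gives the first estimate. For the second, $g=w\hZ^\beta f$ satisfies
$$\partial_t\int|g|\,dv+\nabla_x\cdot\int\hv\,|g|\,dv\leq\int|T_Fg|\,\frac{dv}{v^0}.$$
We integrate over $\{0\leq s\leq t,\ s-|y|\leq u\}$. The boundary term on $C_u(t)$ is a positive multiple of the flux, and we conclude with \eqref{source} for $p=1$.
\end{proof}

\subsection{Energy estimates for the wave equation}

Inequality \eqref{conf1} below is the classical conformal energy estimate, which goes back to Morawetz (see \cite[Chapter II]{Sogge}). We recall a proof because it also gives \eqref{conf2}, which is needed only for massless particles.

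\begin{Pro}\label{wave}
Let $n\geq4$ and $\mathcal N(t)=\sum_{|\beta|\leq1}\|Z^\beta\phi(t)\|_{L^2}$. Then
\begin{align}
\mathcal N(t)&\lesssim\mathcal N(0)+\int_0^t\|\tau_+\Box\phi\|_{L^2}\,ds,\label{conf1}\\
\mathcal N(t)&\lesssim\mathcal N(0)+\int_0^t\|\tau_-\Box\phi\|_{L^2}\,ds+\Big(\int_0^t\|\tau_+\tau_-\Box\phi\|^2_{L^2}\,ds\Big)^{\frac12}.\label{conf2}
\end{align}
\end{Pro}

\begin{proof}
Let $\psi=r^{\frac{n-1}2}\phi$ and $\kappa=\frac{(n-1)(n-3)}4>0$. Then
\begin{equation}\label{polar}
L\Lb\psi+r^{-2}(\kappa-\Delta_\Sp)\psi=-r^{\frac{n-1}2}\Box\phi.
\end{equation}
Set
$$q=r^{-2}\big(|\nabla_\Sp\psi|^2+\kappa\psi^2\big),\qquad P=\tau_+^2(L\psi)^2+\tau_-^2q,\qquad Q=\tau_-^2(\Lb\psi)^2+\tau_+^2q.$$
We multiply \eqref{polar} by $2(\tau_+^2L+\tau_-^2\Lb)\psi$. Since $\Lb\tau_+=L\tau_-=0$ and $L(\tau_+^2r^{-2})+\Lb(\tau_-^2r^{-2})=0$,
$$\int_{\Sp^{n-1}}(\Lb P+LQ)\,d\theta=-2\int_{\Sp^{n-1}}\big(\tau_+^2L\psi+\tau_-^2\Lb\psi\big)\,r^{\frac{n-1}2}\Box\phi\,d\theta.$$
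Let $E=\iint(P+Q)\,dr\,d\theta$ and $M(t)=\sup_{s\leq t}E(s)+\sup_u\int_{C_u(t)}P\,ds\,d\theta$. As $P$ and $Q$ are $O(r^{n-3})$ near $r=0$, integration over slabs and over the regions $\{0\leq s\leq t,\ s-r\leq u\}$ gives
$$M(t)\lesssim E(0)+\int_0^t\!\!\iint\big(\tau_+\sqrt P+\tau_-\sqrt Q\big)\,r^{\frac{n-1}2}|\Box\phi|\,dr\,d\theta\,ds.$$
By the Cauchy-Schwarz inequality at fixed time, the integral is $\lesssim\sqrt M\int_0^t\|\tau_+\Box\phi\|_{L^2}ds$, and its part containing $Q$ is $\lesssim\sqrt M\int_0^t\|\tau_-\Box\phi\|_{L^2}ds$. Foliating by cones gives $\int_0^t\!\iint\tau_-^{-2}P\lesssim M$. So the part containing $P$ is also $\lesssim\sqrt M\big(\int_0^t\|\tau_+\tau_-\Box\phi\|_{L^2}^2ds\big)^{1/2}$.

It remains to compare $E$ and $\mathcal N$. Since $\kappa>0$, \eqref{Zequiv} gives
$$E\sim\sum_Z\|Z\phi\|^2_{L^2}+\|\tau_+r^{-1}\phi\|^2_{L^2}.$$
Thus $\mathcal N^2\lesssim E$, and $E(0)\lesssim\mathcal N(0)^2$ by Hardy's inequality $\|\phi/r\|_{L^2}\lesssim\|\nabla\phi\|_{L^2}$.
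\end{proof}

\section{The massive Vlasov-Maxwell equations}\label{secmassive}

\subsection{Global existence for small data}

From now on, $\chi(t)=\log^2(3+t)$ if $n=4$ and $\chi(t)=1$ if $n\geq5$.

\begin{Th}\label{massive}
Let $n\geq4$, $N\geq2n$ and $m_k>0$ for all $k$. There exists $\epsilon_0>0$ with the following property. Let $(f,F)$ be the maximal classical solution of \eqref{VM} and $A$ a potential in the Lorenz gauge. If $\epsilon\leq\epsilon_0$ and
$$\EA_N[A](0)\leq\epsilon,\qquad\mathbb E^2_{N+n,1}[f_k](0)\leq\epsilon\quad(1\leq k\leq K),$$
then the solution is global and the following estimates hold on $\R_+\times\R^n$, for all $k$.
\begin{itemize}
\item Energy bounds:
$$\EA_N[A](t)+\mathcal E_N[F](t)\lesssim\epsilon\chi(t),\qquad\mathbb E^2_{N,1}[f_k](t)\lesssim\epsilon.$$
\item Decay of the null components of $\Lie_{Z^\beta}F$, for $|\beta|\leq N-n$:
\begin{equation}\label{decayF}
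|\alpha|+|\rho|+|\sigma|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n+1}2}\tau_-^{-\frac12},\qquad|\ab|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n-1}2}\tau_-^{-\frac32}.
\end{equation}
\item Decay of the velocity averages, for $|\beta|\leq N-n$:
\begin{equation}\label{decayf}
\int(v^0)^2\z\,|\hZ^\beta f_k|\,dv\lesssim\frac\epsilon{\tau_+^{n-1}\tau_-},\qquad\int|\hZ^\beta f_k|\,dv\lesssim\frac\epsilon{\tau_+^n}.
\end{equation}
\item $L^2$ estimates, for $|\beta|\leq N$:
\begin{equation}\label{L2}
\Big\|\tau_+^{\frac n2}\int|\hZ^\beta f_k|\,dv\Big\|_{L^2_x}\lesssim\epsilon.
\end{equation}
\end{itemize}
\end{Th}

\subsection{Proof of Theorem \ref{massive}}

We make a single bootstrap assumption. Let $T_0<T^*$ be such that
\begin{equation}\label{boot}
\|a_N(t)\|_{L^2}\leq\epsilon^{\frac14}(1+t)^{\frac14}\qquad\text{on }[0,T_0].
\end{equation}
This holds for small $T_0>0$, because $\|a_N(0)\|_{L^2}\lesssim\sqrt\epsilon$. Since $n\geq4$, it implies $\Lambda\leq4\epsilon^{1/4}\leq1$. As $v^0\geq m_k$, Proposition \ref{vlasov} applies to each species.

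\medskip\noindent\textbf{Step 1: Energy bounds for the Vlasov fields.}
The weight $w=(v^0)^2\z$, with $p=1$, gives $\mathbb E^2_{N,1}[f_k]\lesssim\epsilon$ on $[0,T_0]$. Next, let
$$W=(v^0)^{\frac{n+2}2}\,\z^{\frac{n+1}2}.$$
Lemma \ref{data}, with $\omega=v^0$ and $g=\hZ^\beta f_k$, gives $\|f_k\|_{W,2}(0)\lesssim\mathbb E^2_{N+n,1}[f_k](0)\leq\epsilon$. Hence $\|f_k\|_{W,2}\lesssim\epsilon$ on $[0,T_0]$.

\medskip\noindent\textbf{Step 2: $L^2$ estimates for the velocity averages.}
The map $v\mapsto\hv$ has Jacobian $m_k^2(v^0)^{-n-2}$, so
$$\int W^{-2}\,dv=m_k^{-2}\int_{|y|<1}\frac{dy}{\langle x-ty\rangle^{n+1}}\lesssim\tau_+^{-n}.$$
Indeed, the last integral is always $\lesssim\min(1,t^{-n})$, and it is $\lesssim\langle x\rangle^{-n-1}$ if $|x|\geq2t$. The Cauchy-Schwarz inequality in $v$ and Step 1 now give \eqref{L2} on $[0,T_0]$.

\medskip\noindent\textbf{Step 3: Improvement of the bound on the potential.}
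We apply \eqref{conf1} to $Z^\beta A_\mu$ for $|\beta|\leq N$. By Lemma \ref{comm}.3 and \eqref{L2},
$$\|a_N(t)\|_{L^2}\lesssim\sqrt\epsilon+\epsilon\int_0^t(1+s)^{1-\frac n2}\,ds\lesssim\sqrt{\epsilon\chi(t)}.$$
For $\epsilon_0$ small enough, this improves \eqref{boot} by a factor $\frac12$. By continuity, all the bounds above hold on $[0,T^*[$, and therefore $T^*=+\infty$.

\medskip\noindent\textbf{Step 4: The remaining estimates.}
The bound on $\mathcal E_N[F]$ follows from Lemma \ref{key}, and \eqref{decayF} from \eqref{null} and \eqref{decaya}. The first estimate in \eqref{decayf} is Lemma \ref{KS} with $w=(v^0)^2\z$ and $p=1$. The second follows from the first and \eqref{gain}.\qed

\section{The massless Vlasov-Maxwell equations}\label{secmassless}

\subsection{Global existence for small data}

In this section $v^0=|v|$, and constants may depend on $R$.

\begin{Th}\label{massless}
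Let $n\geq4$, $N\geq2n$, $R>0$ and $m_k=0$ for all $k$. There exists $\epsilon_0>0$ such that, if $\epsilon\leq\epsilon_0$,
$$\EA_N[A](0)\leq\epsilon,\qquad\mathbb E^0_{N+n,1}[f_k](0)\leq\epsilon,\qquad f_k(0,x,v)=0\ \text{ for }|v|<R,$$
then the solution is global and has the following properties.
\begin{itemize}
\item $f_k(t,x,v)=0$ for $|v|<R/2$.
\item $\EA_N[A](t)+\mathcal E_N[F](t)\lesssim\epsilon\chi(t)$ and $\mathbb E^0_{N,1}[f_k](t)\lesssim\epsilon$.
\item For $|\beta|\leq N-n$, \eqref{decayF} holds and $\int\z\,|\hZ^\beta f_k|\,dv\lesssim\epsilon\,\tau_+^{1-n}\tau_-^{-1}$.
\item For $|\beta|\leq N$,
\begin{equation}\label{L2bis}
\Big\|\tau_+^{\frac{n-1}2}\tau_-\int|\hZ^\beta f_k|\,dv\Big\|_{L^2_x}\lesssim\epsilon.
\end{equation}
\item If $n=4$ and $|\beta|\leq N-5$, the components of $\Lie_{Z^\beta}F$ also satisfy
\begin{equation}\label{nolog}
|\ab|\lesssim\sqrt\epsilon\,\tau_+^{-\frac32}\tau_-^{-1},\qquad|\alpha|\lesssim\sqrt{\epsilon(1+t)}\,\tau_+^{-3}.
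\end{equation}
\end{itemize}
\end{Th}

\subsection{Proof of Theorem \ref{massless}}

We assume \eqref{boot} again, so that $\Lambda\leq4\epsilon^{1/4}$.

\medskip\noindent\textbf{Step 1: The velocity supports.}
Along a characteristic, \eqref{decaya} gives $\big|\frac d{ds}|V|\big|\lesssim\|F(s)\|_{L^\infty}\lesssim\lambda(s)$. If $|V(0)|\geq R$, then $|V|\geq R-C\Lambda\geq R/2$ on $[0,T_0]$, for $\epsilon_0$ small enough. Thus Proposition \ref{vlasov} applies. With $w=\z$ and $p=1$, it gives $\mathbb E^0_{N,1}[f_k]\lesssim\epsilon$.

\medskip\noindent\textbf{Step 2: $L^2$ estimates for the velocity averages.}
No power of $|v|$ is available in the assumption, so we decompose dyadically. For $j\in\mathbb Z$, let
$$\omega_j=\frac{2^j|v|}{4^j+|v|^2},\qquad W_j=\omega_j\,|v|^{\frac n2}\,\z^{\frac{n+1}2}.$$
These weights are admissible uniformly in $j$. Moreover $\sum_j\omega_j\lesssim1$, and $\omega_j\sim1$ on the shell $2^j\leq|v|\leq2^{j+1}$. By Proposition \ref{vlasov} and Lemma \ref{data},
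$$\sum_j\|f_k\|_{W_j,2}(t)\lesssim\sum_j\sum_{|\beta|\leq N+n}\big\|\omega_j\langle x\rangle\hZ^\beta f_k(0)\big\|_{L^1_{x,v}}\lesssim\epsilon.$$
On each shell,
$$\int_{2^j\leq|v|\leq2^{j+1}}W_j^{-2}\,dv\lesssim\int_{\Sp^{n-1}}\frac{d\theta}{\big(\tau_-^2+tr\,|\theta-x/r|^2\big)^{\frac{n+1}2}}\lesssim\tau_+^{1-n}\tau_-^{-2}.$$
The last inequality is clear outside $\Rg$. In $\Rg$, we compare with $\int_0^\infty(\tau_-^2+\tau_+^2s^2)^{-\frac{n+1}2}s^{n-2}ds$. Applying the Cauchy-Schwarz inequality on each shell and summing over $j$ gives \eqref{L2bis}.

\medskip\noindent\textbf{Step 3: Improvement of the bound on the potential.}
By \eqref{conf2}, Lemma \ref{comm}.3 and \eqref{L2bis},
$$\|a_N(t)\|_{L^2}\lesssim\sqrt\epsilon+\epsilon\int_0^t(1+s)^{-\frac{n-1}2}ds+\epsilon\Big(\int_0^t(1+s)^{3-n}ds\Big)^{\frac12}\lesssim\sqrt{\epsilon\chi(t)}.$$
This improves \eqref{boot}, so the solution is global. All the estimates except \eqref{nolog} then follow from Lemmas \ref{key} and \ref{KS} and from \eqref{decaya}, as in the massive case.

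\medskip\noindent\textbf{Step 4: Removing the logarithm when $n=4$.}
Outside $\Rg$, \eqref{nolog} follows from \eqref{decayF}. In $\Rg$, by \eqref{null}, it is enough to bound $\psi=r^{3/2}Z^\gamma A_\mu$ by $C\sqrt\epsilon$ for $|\gamma|\leq N-4$. By \eqref{polar}, \eqref{decaya} and the decay of the velocity averages, we have in $\Rg$
$$|L\Lb\psi|\lesssim\sqrt\epsilon\,r^{-2}\tau_-^{-\frac12}\log(3+t)+\epsilon\,r^{-\frac32}\tau_-^{-1}\lesssim\sqrt\epsilon\,r^{-\frac32}\tau_-^{-\frac34}.$$
On $\partial\Rg$, where $\tau_-\sim\tau_+$, \eqref{decaya} gives $|\psi|+\tau_-|\Lb\psi|\lesssim\sqrt\epsilon\,\tau_-^{-1/4}$. We integrate along $L$, starting from $\partial\Rg$. Along the way $\tau_-$ is constant and $r\gtrsim\tau_-$, so $|\Lb\psi|\lesssim\sqrt\epsilon\,\tau_-^{-5/4}$ in $\Rg$. A second integration, along $\Lb$ and again from $\partial\Rg$, gives $|\psi|\lesssim\sqrt\epsilon$.\qed

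\section{The component $\alpha$}\label{secalpha}

This section justifies Remark \ref{rqalpha} and is not used elsewhere. For a $1$-form $\A$, let $\A_L=L^\mu\A_\mu$ and $\A_B=e_B^\mu\A_\mu$. Since $e_B(L^\mu)=e_B^\mu/r$,
\begin{equation}\label{alphaform}
\alpha_B(d\A)=e_B(\A_L)-\Big(L+\frac1r\Big)\A_B.
\end{equation}
The wave equation gives extra decay to $(L+\frac{n-1}{2r})\A_B$. The two operators agree only when $n=3$. The argument in \cite[Section 4.4]{B} writes the wave operator with the coefficient $\frac1r$ in place of $\frac{n-1}{2r}$.

\subsection{A counterexample to the faster rate}

\begin{Pro}
Let $n\geq4$, $N\in\mathbb N$ and $\epsilon>0$. There is a smooth global solution of \eqref{VM}, with $f_k=0$ for all $k$ and $\EA_N[A](0)+\mathcal E_N[F](0)\leq\epsilon$, and a constant $c>0$, such that $|\alpha(F)|\geq c\,t^{-\frac{n+1}2}$ at $x=(t,0,\dots,0)$ for all large $t$.
\end{Pro}

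\begin{proof}
For $t\geq0$, the function $H=2t-i(1+r^2-t^2)$ does not vanish and has nonnegative real part. Let
$$\varphi=\operatorname{Re}H^{-\frac{n+1}2},\qquad A=\varphi\,(x^1dx^2-x^2dx^1).$$
Since $iH=r^2-(t-i)^2$, the function $\varphi$ is a radial solution of the wave equation in $n+2$ space dimensions. Consequently
$$\Box(x^j\varphi)=x^j\Big(-\partial_t^2+\partial_r^2+\frac{n+1}r\partial_r\Big)\varphi=0.$$
Also $\partial^\mu A_\mu=0$, so $F=dA$ solves the vacuum Maxwell equations. At $t=0$ we have $|\partial_{t,x}^\gamma\varphi|\lesssim\langle x\rangle^{-n-1-|\gamma|}$. Hence $|Z^\gamma A_\mu|\lesssim\langle x\rangle^{-n}$, and all the initial norms are finite.

We have $A_L=0$ everywhere. On the positive $x^1$-axis, with $e_B=\partial_2$, we have $A_B=r\varphi$. When $t=r$, $H=2t-i$ and $LH=2$. So \eqref{alphaform} gives, at $x=(t,0,\dots,0)$,
$$\alpha_B=-rL\varphi-2\varphi=\operatorname{Re}\Big[H^{-\frac{n+1}2}\Big(\frac{(n+1)t}H-2\Big)\Big]=\Big(\frac{n-3}2+o(1)\Big)(2t)^{-\frac{n+1}2}.$$
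It remains to multiply $A$ by a small constant.
\end{proof}

\subsection{The corrected estimate}

Outside $\Rg$, \eqref{decayF} already gives $|\alpha|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n+2}2}$. Inside $\Rg$, the following holds.

\begin{Pro}
In the setting of Theorem \ref{massive} or Theorem \ref{massless}, let $|\beta|\leq N-n$ and $\A=\Lie_{Z^\beta}A$. Then, in $\Rg$,
$$\Big|\alpha_B(\Lie_{Z^\beta}F)-\frac{n-3}{2r}\A_B\Big|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n+2}2}.$$
\end{Pro}

\begin{proof}
By \eqref{alphaform}, the quantity to estimate is $\Theta=e_B(\A_L)-(L+\frac{n-1}{2r})\A_B$. We have
\begin{align*}
\Lb\,e_B(\A_L)&=e_B(\Lb\A_L)+\tfrac1r\,e_B(\A_L),\\
\Lb\big(L+\tfrac{n-1}{2r}\big)\A_\mu&=\tfrac{n-1}{2r}L\A_\mu+\tfrac{n-1}{2r^2}\A_\mu+\tfrac1{r^2}\Delta_\Sp\A_\mu-\Box\A_\mu.
\end{align*}
By \eqref{gaugenull}, $\Lb\A_L$ involves only the derivatives $L=(t+r)^{-1}(S+\frac{x^i}r\Omega^{0i})$ and $e_D$ of the components $\A_\mu$. Therefore, in $\Rg$,
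$$|\Lb\Theta|\lesssim\tau_+^{-2}a_{N-n+1}+\sum_\mu|\Box\A_\mu|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n+3}2}\tau_-^{-\frac12}+\epsilon\,\tau_+^{1-n}\tau_-^{-1}.$$
On $\partial\Rg$, the estimate follows from \eqref{null} and \eqref{decaya}. We integrate along $\Lb$ from $\partial\Rg$, with $\tau_+$ constant and $t$ increasing. This gives
$$|\Theta|\lesssim\sqrt{\epsilon\chi(t)}\,\tau_+^{-\frac{n+2}2}+\epsilon\,\tau_+^{1-n}\log(3+t),$$
and the first term dominates for $n\geq4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C.~Bardos and P.~Degond. Global existence for the Vlasov-Poisson equation in 3 space variables with small initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 2(2):101--118, 1985.

\bibitem{B} L.~Bigorgne. Asymptotic properties of small data solutions of the Vlasov-Maxwell system in high dimensions. \emph{M\'em. Soc. Math. Fr.}, 2022. arXiv:1712.09698.

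\bibitem{B3d} L.~Bigorgne. Sharp asymptotic behavior of solutions of the 3d Vlasov-Maxwell system with small data. arXiv:1812.11897.

\bibitem{Bscat} L.~Bigorgne. Global existence and modified scattering for the solutions to the Vlasov-Maxwell system with a small distribution function. \emph{Anal. PDE}, 18(3):629--714, 2025.

\bibitem{Bwave} L.~Bigorgne. Global dynamics of Vlasov-wave systems without the null condition under exponential momentum decay. arXiv:2608.27053.

\bibitem{CK} D.~Christodoulou and S.~Klainerman. Asymptotic properties of linear field equations in Minkowski space. \emph{Comm. Pure Appl. Math.}, 43(2):137--199, 1990.

\bibitem{FJS} D.~Fajman, J.~Joudioux and J.~Smulevici. A vector field method for relativistic transport equations with applications. \emph{Anal. PDE}, 10(7):1539--1612, 2017.

\bibitem{GS} R.~T. Glassey and W.~A. Strauss. Absence of shocks in an initially dilute collisionless plasma. \emph{Comm. Math. Phys.}, 113(2):191--208, 1987.

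\bibitem{Kl} S.~Klainerman. Uniform decay estimates and the Lorentz invariance of the classical wave equation. \emph{Comm. Pure Appl. Math.}, 38(3):321--332, 1985.

\bibitem{Lee} H.~Lee. Asymptotic behavior of small solutions to the Vlasov-Klein-Gordon system in high dimensions. arXiv:2603.28438.

\bibitem{Ort} M.~Ortaggio. Asymptotic behaviour of Maxwell fields in higher dimensions. \emph{Phys. Rev. D}, 90:124020, 2014. arXiv:1406.3186.

\bibitem{Sc} J.~Schaeffer. A small data theorem for collisionless plasma that includes high velocity particles. \emph{Indiana Univ. Math. J.}, 53(1):1--34, 2004.

\bibitem{Sogge} C.~D. Sogge. \emph{Lectures on nonlinear wave equations}. International Press, Boston, 1995.

\bibitem{Wang} X.~Wang. Propagation of regularity and long time behavior of the 3D massive relativistic transport equation II: Vlasov-Maxwell system. arXiv:1804.06566.

\bibitem{WY} D.~Wei and S.~Yang. On the 3D relativistic Vlasov-Maxwell system with large Maxwell field. arXiv:2005.06130.

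\end{thebibliography}

\end{document}
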